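\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\HI}{HI}

\begin{document}

\noindent{\huge\bf Exotic Critical Points}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
An isolated critical point of a smooth function has cylindrical neighborhoods, which are made of segments of gradient trajectories. Sadykov and Trunov conjectured that one of these is always a ball, and called a counterexample an exotic critical point. We construct exotic critical points in every dimension $n\ge 4$. We also show that they can lower the number of critical points. For every $n\ge 6$ there is a compact $n$-dimensional cobordism that carries a smooth function with exactly one critical point, while every function without exotic critical points, and every real analytic function, has at least two. The examples are Lyapunov functions of flows. The lower bound combines the homology of isolating blocks with Thompson's group $F$.

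\medskip
\noindent{\em AMS Subject Class:} 57R70, 37B30, 58E05, 55M30

\noindent{\em Keywords:} degenerate critical points, Lyapunov functions, isolating blocks, plus construction

\section{Introduction}
In this paper we decide whether every isolated critical point of a smooth function lies in a ball that is adapted to the gradient flow. We start with the role of this question in the counting of critical points.

\subsection{Isolated critical points}
Let $f$ be a smooth\footnote{Smooth means $C^\infty$. Homology has integer coefficients unless others are indicated.} function on an $n$-manifold and let $p$ be an isolated critical point with $f(p)=c$. If $p$ is non-degenerate, then crossing the level $c$ attaches a handle. For degenerate points Seifert and Threlfall \cite{ST} replace the handle by a \emph{cylindrical neighborhood} $B$. It consists of the trajectory segments between the levels $c-\epsilon$ and $c+\epsilon$ that converge to $p$, or pass through a given neighborhood of $p$ in the level set, cf.\ Definition~\ref{def:cyl}. Crossing the level attaches $B$ along its exit set $B_-$.

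The homology $H_*(B,B_-)$ depends only on $p$, but the topology of $B$ depends on the choices made. If $B$ can be chosen to be a ball at every critical point, then a function with $k$ critical points leads to a decomposition of the manifold into $k$ balls, called a \emph{Singhof--Takens filling}. Conversely, such a filling gives a function with at most $k$ critical points, cf.\ \cite{Takens68}, \cite{Singhof}, \cite{SaTr}. This motivates the following conjecture.

\begin{conjecture}[Sadykov--Trunov \cite{SaTr}]
Every isolated critical point of a smooth function has a cylindrical neighborhood which is a ball.
\end{conjecture}

In \cite{SaTr} the conjecture is proved for cone-like critical points, for the reasonable critical points of Cornea \cite{Cornea}, and for points that satisfy Rothe's hypothesis H. A critical point that violates it is called \emph{exotic}. The main theorem of \cite{SaTr} states that on a closed manifold of dimension at least six, the least number of critical points of a function \emph{without exotic critical points} equals the least number of balls in a filling.

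\subsection{Exotic critical points}
We show that the conjecture is false, and that exotic points can do what no other critical point can. The results are as follows.

\begin{itemize}
\item[(i)] For every $n\ge4$ there is a smooth function on $\mR^n$ whose only critical point is exotic, see Theorem~\ref{thm:local}.
\item[(ii)] For every $n\ge 6$ there is a compact $n$-dimensional cobordism $W$ that carries a smooth function with exactly one critical point, whereas every function on $W$ without exotic critical points has at least two, see Theorem~\ref{thm:main}. The same lower bound holds for real analytic functions.
\item[(iii)] For every $n\ge6$ there is an $n$-manifold without boundary on which proper smooth functions can have fewer critical points than any proper real analytic function, see Corollary~\ref{cor:open}.
\item[(iv)] Every closed manifold of dimension $n\ge 6$ carries a smooth function $f$ with finitely many critical points, such that all real analytic functions that are $C^1$-close to $f$ have more critical points than $f$, see Corollary~\ref{cor:approx}.
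\end{itemize}

\subsection{Flows and Lyapunov functions}
Rot and Vandervorst \cite{RV} study an isolated invariant set $S$ of a flow through a smooth Lyapunov function on an isolating block $B$. The critical points of this function lie in $S$, and the Morse homology of a perturbation is the Morse-Conley-Floer homology
\begin{equation}\label{eq:HI}
\HI_*(S)\cong H_*(B,B_-),
\end{equation}
which does not change when the flow is continued inside the block.

We use this passage from flows to functions to construct critical points. A flow can be modified infinitely often in nested blocks, and can be carried along when a set is collapsed to a point. The Lyapunov function then turns the result into a smooth function with one critical point.

In (ii) the critical point has $\HI_*=0$. If it had a block which is a ball, then by \eqref{eq:HI} the exit set would be acyclic. Its fundamental group would be finitely generated and perfect. We arrange that crossing the critical level kills the commutator subgroup of Thompson's group $F$. This subgroup is perfect, but it contains no non-trivial finitely generated perfect subgroup.

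\subsection{Related work}
Isolated critical points which are not cone-like go back to Takens \cite{Takens67}, see also King \cite{King}. Such a point need not be exotic, since one cylindrical ball neighborhood suffices. The example for (i) is in the spirit of these constructions, and uses the classical device of collapsing a wild set that becomes cellular after multiplication by a line, cf.\ \cite{McMillan}. The additional step is an obstruction that applies to all cylindrical neighborhoods.

That a perfect kernel without finitely generated perfect subgroups obstructs tame constructions on a cobordism, and may still allow wild ones, is an idea of Daverman and Tinsley \cite{DT86,DT94}. They used it for decompositions of cobordisms into hypersurfaces. For (ii) we need a self-similar version that concentrates the whole cobordism in one point, and we obtain it from an endomorphism of $F$.

The gap in (ii) concerns cobordisms. We do not know whether exotic points can lower the minimal number of critical points on a closed manifold.

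\section{Cylindrical neighborhoods and Lyapunov functions}
A \emph{cobordism} $(W;V_-,V_+)$ is a compact connected smooth manifold whose boundary has two components $V_-$ and $V_+$. A \emph{function on $W$} is a smooth map $f:W\to[-1,1]$ with $f^{-1}(\pm1)=V_\pm$ and without critical points on $\partial W$. A smooth vector field $X$ is \emph{gradient-like} for $f$ if it vanishes at the critical points and $Xf<0$ elsewhere.

\subsection{Cylindrical neighborhoods}
\begin{definition}\label{def:cyl}
Let $p$ be an isolated critical point of $f$ and $c=f(p)$. A compact neighborhood $B$ of $p$ that contains no other critical point is \emph{cylindrical} if there are $\epsilon>0$ and a gradient-like vector field $X$ near $B$ such that:
\begin{enumerate}
\item[(i)] the \emph{base} $H=B\cap f^{-1}(c)$ is, away from $p$, a smooth $(n-1)$-dimensional submanifold with boundary;
\item[(ii)] $B$ consists of $p$ and of the maximal trajectory segments of $X$ in $f^{-1}([c-\epsilon,c+\epsilon])$ that meet $H$, or converge to $p$ in forward or backward time.
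\end{enumerate}
The \emph{exit set} is the compact manifold $B_-=B\cap f^{-1}(c-\epsilon)$. The point $p$ is \emph{exotic} if no cylindrical neighborhood is homeomorphic to a ball.
\end{definition}

We allow every gradient-like vector field, base and height. This can only make it harder for a point to be exotic.

\begin{lemma}\label{lem:retract}
The base $H$ is a retract of $B$.
\end{lemma}

\begin{proof}
Let $r(x)$ be the point where the segment through $x$ meets $H$, and let $r(x)=p$ if the segment converges to $p$. By transversality $r$ is continuous where $r\ne p$. Suppose that $x_i\to x$, $r(x)=p$ and $r(x_i)\to y\neq p$. The segment through $y$ cannot converge to $p$, since $f(y)=c$. It therefore runs from the level $c+\epsilon$ to the level $c-\epsilon$ in finite time, and the segments through the points $r(x_i)$ converge to it. Hence $x$ lies on it and $r(x)=y$, a contradiction.
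\end{proof}

\begin{definition}
An isolated critical point $p$ with $f(p)=c$ is \emph{tame} if it is not exotic, or if it has a neighborhood in $\{f\le c\}$ that is a cone with vertex $p$ over a compact polyhedron.
\end{definition}

Isolated critical points of real analytic functions are tame, because semi-analytic sets can be triangulated \cite{Loj}.

\begin{proposition}\label{prop:obstruction}
Let $(W;V_-,V_+)$ be a cobordism such that
\begin{enumerate}
\item[(i)] $H_*(W,V_-)=0$;
\item[(ii)] $\pi_1V_-$ has no non-trivial finitely generated perfect subgroup;
\item[(iii)] $\pi_1V_-\to\pi_1W$ is not injective.
\end{enumerate}
Then every function on $W$ has a critical point, and if there is only one, it is not tame.
\end{proposition}

\begin{proof}
By (iii) $W$ is not a product, so there is a critical point. Suppose that $p$ is the only one and that it is tame. We claim that, relative to $V_-$,
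\begin{equation}\label{eq:cone}
W\simeq V_-\cup_\Lambda C\Lambda
\end{equation}
for some map from a compact polyhedron $\Lambda$ to $V_-$.

Suppose first that $p$ has a cylindrical neighborhood $B$ which is a ball. Extend its gradient-like field to $W$ by a partition of unity. The closure of $f^{-1}([c-\epsilon,c+\epsilon])\setminus B$ is a product $P\times[0,1]$ of trajectory segments. It meets $\{f\le c-\epsilon\}\cup B$ in $P\times\{0\}\cup\partial P\times[0,1]$. Thus $W$ deformation retracts onto $\{f\le c-\epsilon\}\cup B$. Since $\{f\le c-\epsilon\}$ is a collar of $V_-$ and $B$ is contractible, \eqref{eq:cone} holds with $\Lambda=B_-$.

Suppose next that $p$ has a cone neighborhood $C\Lambda$ in $\{f\le c\}$. By the second deformation lemma \cite[Ch.~I, Thm.~3.2]{Chang}, $W$ deformation retracts onto $\{f\le c\}$. The gradient flow deforms $\{f\le c\}\setminus\{p\}$ onto $V_-$. This gives \eqref{eq:cone} again.

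By (i) and \eqref{eq:cone}, $H_*(C\Lambda,\Lambda)=0$. So $\Lambda$ is non-empty and connected, and $\pi_1\Lambda$ is finitely generated and perfect. By (ii) its image in $\pi_1V_-$ is trivial. Van Kampen's theorem now shows that $\pi_1V_-\to\pi_1W$ is an isomorphism, contrary to (iii).
\end{proof}

\subsection{Lyapunov functions}
The next lemma is a form of the existence theorem for smooth Lyapunov functions, cf.\ \cite{WY}, \cite{RS}, \cite[Sect.~2]{RV}. We include the short proof.

\begin{lemma}\label{lem:lyap}
Let $\phi_t$ be the flow of a smooth vector field $Y$ on a compact manifold $W$, and let the zero set $R$ of $Y$ contain $\partial W$. Suppose that $u:W\to\mR$ is continuous, that $u$ is strictly decreasing along non-constant orbits, and that $u(R)$ is finite. Then there is a smooth function $h$ with $Yh<0$ on $W\setminus R$.
\end{lemma}

\begin{proof}
Let $x\notin R$. Choose $u(\phi_1x)<s<s'<u(x)$ with $[s,s']\cap u(R)=\varnothing$. On the compact set $u^{-1}([s,s'])$ the function $u-u\circ\phi_1$ has a positive lower bound. Hence there is $T\ge1$ with $\phi_T(\{u\le s'\})\subset\{u\le s\}$. Take a smooth $w:W\to[0,1]$ which is $0$ on $\{u\le s\}$ and $1$ on $\{u\ge s'\}$, and set
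$$
h_x=\int_0^Tw\circ\phi_t\,dt,\qquad\text{so that}\qquad Yh_x=w\circ\phi_T-w.
$$
At every point either $w=1$ or $w\circ\phi_T=0$. Thus $Yh_x\le0$, and $Yh_x(x)=-1$. Countably many of the open sets $\{Yh_{x_k}<0\}$ cover $W\setminus R$. Put $h=\sum_k\epsilon_kh_{x_k}$, with $\epsilon_k>0$ so small that the sum converges in $C^\infty$.
\end{proof}

\subsection{Cellular sets}
A compact set $Z$ in the interior of a smooth $n$-manifold is \emph{smoothly cellular} if $Z=\bigcap_kD_k$ for smooth closed $n$-balls with $D_{k+1}\subset\Int D_k$.

\begin{proposition}[McMillan, Stallings]\label{prop:McM}
Let $n\ge5$. Suppose that every neighborhood $U$ of $Z$ contains a neighborhood $U'$ such that $U'\to U$ is null-homotopic, and every loop in $U'\setminus Z$ is null-homotopic in $U\setminus Z$. Then $Z$ is smoothly cellular.
\end{proposition}

Indeed, by McMillan's cellularity criterion, cf.\ \cite{McMillan} and \cite[Thm.~3.2.3]{DV}, the set $Z$ has arbitrarily small open neighborhoods homeomorphic to $\mR^n$. For $n\ge5$ these are diffeomorphic to $\mR^n$ by \cite{Stallings}.

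\begin{proposition}\label{prop:collapse}
Let $(W;V_-,V_+)$ be a cobordism and let $Z\subset\Int W$ be smoothly cellular. Let $u:W\to[-1,1]$ be continuous, with $u^{-1}(\pm1)=V_\pm$ and $u|_Z=0$. Let $X$ be a smooth vector field on $W\setminus Z$ along whose trajectories $u$ is strictly decreasing. Assume that $u$ is smooth with $Xu<0$ on $\{|u|>\frac12\}$. Then there exist
\begin{enumerate}
\item[(i)] a point $p$ and a continuous map $\psi:W\to W$, equal to the identity near $\partial W$, with $\psi(Z)=\{p\}$, which restricts to a diffeomorphism $W\setminus Z\to W\setminus\{p\}$;
\item[(ii)] a function $f$ on $W$ with $X(f\circ\psi)<0$ on $W\setminus Z$.
\end{enumerate}
In particular $f$ has no critical point other than $p$.
\end{proposition}

\begin{proof}
Write $Z=\bigcap D_k$ as above. Choose smooth closed balls $Q_k$ shrinking to a point $p$, with $Q_1=D_1$ and $Q_{k+1}\subset\Int Q_k$. By the disc theorem \cite{Palais} there are diffeomorphisms $\psi_k$ of $W$ with $\psi_1=\mathrm{id}$ and $\psi_k(D_k)=Q_k$, such that $\psi_{k+1}=\psi_k$ outside a compact subset of $\Int D_k$. Their limit $\psi$ satisfies (i). We transport $u$ and $X$ by $\psi$ and keep the notation. Then $u$ is continuous on $W$, and $X$ is smooth on $W\setminus\{p\}$.

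Let $\{\chi_k\}$ be a locally finite partition of unity on $\Int W\setminus\{p\}$ with compact supports. For sufficiently small $\epsilon_k>0$ the sum $Y=\sum\epsilon_k\chi_kX$ converges in $C^\infty(W)$. The field $Y$ vanishes on $\partial W\cup\{p\}$ and is a positive multiple of $X$ elsewhere. Lemma~\ref{lem:lyap} gives a smooth $h$ with $Xh<0$ on $\Int W\setminus\{p\}$.

It remains to adjust the boundary values. Let $b$ be a smooth odd function which vanishes on $[-\frac58,\frac58]$ and has $b'>0$ elsewhere. Let $\rho$ be a cut-off function with values in $[0,1]$ which is $1$ on $[-\frac34,\frac34]$ and $0$ outside $[-\frac78,\frac78]$. The function
$$
f=C\,b(u)+\rho(u)\,h,\qquad C>0,
$$
is smooth and satisfies $Xf<0$ on $\{|u|\le\frac34\}\setminus\{p\}$. For large $C$ we also have $Xf<0$ on the compact set $\{|u|\ge\frac34\}$, and $|f|<Cb(1)$ on $\Int W$. Divide by $Cb(1)$.
\end{proof}

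\section{Exotic critical points}
In this section $m=n-1\ge3$. We construct a function whose critical level is $S^m$ with a wild contractible set collapsed to a point.

\subsection{A wild set}
Fox and Artin \cite[Ex.~1.1]{FA} constructed an arc $\alpha\subset\mR^3$ whose complement is not simply connected. We take it smooth away from its end points, and place it in the half-space $\{z>0\}$.

If $m=3$, put $a=\alpha$ and $q=\mathrm{id}$. If $m\ge4$, join an interior point of $\alpha$ to a point $e$ of the plane $\{z=0\}$ by a smooth arc that meets $\alpha$ and the plane only in its end points. Call the union $A$, and put
$$
q:\mR^2\times\mR^{m-2}\to\mR^3,\quad q(x,y)=(x,|y|),\qquad a=q^{-1}(A).
$$
A contraction of the triod $A$ to $e$ that fixes $e$ lifts to $a$ by keeping $y/|y|$ constant. So in all cases $a\subset\mR^m$ is homeomorphic to a compact contractible polyhedron, and $q^{-1}(\alpha)\subset a$.

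\begin{lemma}[cf.\ \cite{HS}]\label{lem:3mfd}
The group $\pi_1(\mR^3\setminus\alpha)$ has no non-trivial finitely generated perfect subgroup.
\end{lemma}

\begin{proof}
The open manifold $S^3\setminus\alpha$ has the same fundamental group. It is irreducible since $\alpha$ is connected, and hence aspherical by the sphere theorem. Let $G\ne1$ be a finitely generated subgroup. By \cite{Scott} the corresponding cover has a compact core $C$ with $\pi_1C=G$. A sphere in $\partial C$ bounds a compact contractible submanifold. This does not contain $C$, because $G\neq1$, so we may add it to $C$. Then $C$ is orientable and its non-empty boundary contains no spheres. Hence $H_1(C)$ is infinite.
\end{proof}

\begin{lemma}\label{lem:noacyclic}
There is an open neighborhood $U$ of $a$ in $\mR^m$ that contains no compact acyclic $m$-dimensional submanifold $\Delta$ with $a\subset\Int\Delta$.
\end{lemma}

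\begin{proof}
Take a loop in $\{z>0\}\setminus\alpha$ which is essential in $\mR^3\setminus\alpha$. For $m\ge 4$ push it off $A$ and lift it under $q$. We obtain a loop $\ell$ in $\mR^m\setminus a$ such that $q\circ\ell$ is essential in $\mR^3\setminus\alpha$. Let $U$ be the complement of $\ell$.

Suppose that $\Delta$ exists, and put $O=\mR^m\setminus\Int\Delta$. The boundary $\partial\Delta$ is a homology sphere of dimension at least two. So it is connected, and $\pi_1\partial\Delta$ is finitely generated and perfect. Since $\mR^m$ is simply connected, van Kampen's theorem shows that $\pi_1O$ is normally generated by the image of $\pi_1\partial\Delta$. By Lemma~\ref{lem:3mfd} the homomorphism $q_*:\pi_1O\to\pi_1(\mR^3\setminus\alpha)$ is trivial. This is impossible, because $\ell\subset O$.
\end{proof}

\begin{lemma}\label{lem:cell1}
The set $Z=a\times\{0\}$ is smoothly cellular in $\mR^m\times(-1,1)$.
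\end{lemma}

\begin{proof}
Let $N_1$ be an open neighborhood of $a$ and let $\delta>0$ be small. Since $a$ is a contractible ANR, there is a connected open neighborhood $N\subset N_1$ of $a$ that is null-homotopic in $N_1$.

Let $m\ge4$. By Alexander duality $N\setminus a$ is connected. The set $(N\times(-\delta,\delta))\setminus Z$ is the union of the two open sets
$$
O_\pm=\bigl(N\times\{0<\pm t<\delta\}\bigr)\cup\bigl((N\setminus a)\times(-\delta,\delta)\bigr).
$$
They have connected intersection and deformation retract onto the slices $N\times\{\pm\delta/2\}$. Its fundamental group is therefore generated by loops in these slices, and such loops contract in $N_1\times\{\pm\delta/2\}$. Proposition~\ref{prop:McM} applies.

Let $m=3$. Two small balls around the end points of $\alpha$, together with thin tubes around the remaining subarcs, form a handlebody neighborhood $N'\subset N$ of $\alpha$. Then $N'\times[-\delta/2,\delta/2]$ is a regular neighborhood of a graph that is null-homotopic in $N_1\times(-\delta,\delta)$. Homotopic embeddings of a graph in a $4$-manifold are ambient isotopic. Hence this neighborhood of $Z$ lies in a smooth ball in $N_1\times(-\delta,\delta)$.
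\end{proof}

\subsection{The critical point}
\begin{theorem}\label{thm:local}
For every $n\ge4$ there is a smooth function on $\mR^n$ with exactly one critical point, and this point is exotic.
\end{theorem}

\begin{proof}
Regard $\mR^m$ as a subset of $S^m$. Apply Proposition~\ref{prop:collapse} to
$$
W=S^m\times[-1,1],\qquad Z=a\times\{0\},\qquad u=t,\qquad X=-\partial_t.
$$
Let $c=f(p)$. If $x\notin a$, then $f\circ\psi$ increases from $-1$ to $1$ along $\{x\}\times[-1,1]$ with positive derivative. If $x\in a$, it takes the value $c$ only at $t=0$. Vertical projection therefore induces a homeomorphism $f^{-1}(c)\to S^m/a$, which is a diffeomorphism from $f^{-1}(c)\setminus\{p\}$ to $S^m\setminus a$.

Let $U$ be as in Lemma~\ref{lem:noacyclic}. Then $\mathcal N=\psi(U\times(-1,1))$ is an open neighborhood of $p$. Let $H\subset\mathcal N$ be a compact neighborhood of $p$ in $f^{-1}(c)$ which is a smooth manifold with boundary away from $p$. Its preimage $\Delta\subset S^m$ is a compact submanifold of $U$, with $a\subset\Int\Delta$ and $\Delta/a\cong H$. As $a$ is contractible, $\Delta$ and $H$ have the same \v Cech cohomology. By Lemma~\ref{lem:noacyclic}, $H$ is not a retract of a ball.

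It follows that $p$ is a critical point, since otherwise $H$ could be a small disc. By Lemma~\ref{lem:retract} no cylindrical neighborhood contained in $\mathcal N$ is a ball. Restrict $f$ to a neighborhood of $p$ in $\mathcal N$ that is diffeomorphic to $\mR^n$.
\end{proof}

\section{Thompson's group}
Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many break points, all dyadic, and with slopes that are powers of $2$. We use the following facts from \cite[Sects.~3 and 4]{CFP}.

\begin{itemize}
\item[(F1)] The commutator subgroup $F'$ consists of the elements that are the identity near $0$ and $1$. It is a non-abelian simple group, and $F/F'\cong\mZ^2$.
\item[(F2)] $F$ acts transitively on the dyadic points of $(0,1)$. If $J$ is an interval with dyadic end points, then the subgroup $F_J$ of elements supported in $J$ is conjugate to $F$ by a piecewise linear homeomorphism $J\to[0,1]$.
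\item[(F3)] $F=\langle A,B\mid[AB^{-1},A^{-1}BA],\,[AB^{-1},A^{-2}BA^2]\rangle$. Here $AB^{-1}$ is supported in $[0,\frac34]$, while $A^{-1}BA$ and $A^{-2}BA^2$ are supported in $[\frac34,1]$.
\end{itemize}

\begin{lemma}\label{lem:indicable}
$F$ has no non-trivial finitely generated perfect subgroup.
\end{lemma}

\begin{proof}
Let $G\ne1$ be finitely generated, and let $[0,x]$ be the largest interval of this form that $G$ fixes pointwise. The logarithm of the slope to the right of $x$ is a homomorphism $G\to\mR$. It is non-zero on one of the finitely many generators.
\end{proof}

For $g\in F$ let $g_1$ be the affine copy of $g$ on $[\frac18,\frac14]$, extended by the identity. Let $g_2$ be the conjugate of $g_1$ by the reflection $x\mapsto1-x$. Then
$$
\theta:F\to F,\qquad\theta(g)=g_1g_2,
$$
is an injective homomorphism with image in $F'$. Since $F'$ is simple, $\theta(F')$ normally generates $F'$. The reflected copy serves to cancel a class in $H_2$.\footnote{This class is related to the discrete Godbillon--Vey class of \cite{GS}. We do not need this fact.}

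Let $K$ be the $2$-complex of the presentation (F3). Its cellular boundary maps vanish, so $H_1(K)\cong H_2(K)\cong\mZ^2$.

\begin{proposition}\label{prop:theta}
There is a map $\Theta:K\to K$ that induces $\theta$ on $\pi_1$, and zero on $H_1$ and $H_2$.
\end{proposition}

\begin{proof}
Commuting elements $c,d\in F$ define a map from the torus to $K(F,1)$. Let $T(c,d)\in H_2(F)$ be the image of the fundamental class. It is antisymmetric, invariant under conjugation, and additive in $c$ on the centralizer of $d$.

For a dyadic $s\in(0,1)$ put $L_s=F'\cap F_{[0,s]}$ and $R_s=F'\cap F_{[s,1]}$. These subgroups commute. For $c\in L_s$ let $\lambda(c)$ be $\log_2$ of the slope to the left of $s$. For $d\in R_s$ let $\mu(d)$ be $\log_2$ of the slope to the right of $s$. Both $\lambda$ and $\mu$ are homomorphisms onto $\mZ$.

If $\lambda(c)=0$, then by (F1) and (F2) the element $c$ is a product of commutators in $F_{[0,s]}$. This group centralizes $d$, so $T(c,d)=0$. The same holds if $\mu(d)=0$. Therefore
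\begin{equation}\label{eq:T}
T(c,d)=\lambda(c)\mu(d)\,\omega,\qquad c\in L_s,\ d\in R_s,
\end{equation}
for some $\omega\in H_2(F)$. Conjugation preserves $\lambda$ and $\mu$, so $\omega$ does not depend on $s$ by (F2).

By (F3) each $2$-cell of $K$ maps to a class $T(g,h)\in H_2(F)$ with $g\in F_{[0,3/4]}$ and $h\in F_{[3/4,1]}$. Additivity gives
$$
\theta_*T(g,h)=\sum_{i,j\in\{1,2\}}T(g_i,h_j).
$$
The terms with $i\ne j$ vanish by \eqref{eq:T} with $s=\frac12$. For $s=\frac7{32}$ we have $g_1\in L_s$ and $h_1\in R_s$. By reflection $h_2\in L_{1-s}$ and $g_2\in R_{1-s}$, with $\lambda(h_2)=\mu(h_1)$ and $\mu(g_2)=\lambda(g_1)$. Hence
$$
T(g_2,h_2)=-T(h_2,g_2)=-\lambda(g_1)\mu(h_1)\,\omega=-T(g_1,h_1),
$$
and $\theta_*T(g,h)=0$.

Choose a cellular map $K\to K$ that induces $\theta$. It is zero on $H_1$, because $\theta(F)\subset F'$. The image of each $2$-cell is a cycle that vanishes in $H_2(F)$. By Hopf's exact sequence
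$$
\pi_2K\to H_2(K)\to H_2(F)\to0
$$
it is a spherical class. Modify the map on each $2$-cell by the negative of such a sphere.
\end{proof}

\section{Plus blocks}
In this section $n\ge6$, and $E$ is a compact, connected, stably parallelizable $(n-1)$-manifold with $\pi_1E\cong F$. Its boundary may be empty. We write $Q=F/F'\cong\mZ^2$, and recall that the Whitehead group of $Q$ vanishes \cite{BHS}. Lemmas~\ref{lem:exist} and \ref{lem:unique} are the existence and uniqueness of the manifold plus construction, cf.\ \cite[Sect.~11.1]{FQ} and \cite{GT}. We prove them in the relative form that we need.

\subsection{Existence and uniqueness}
A \emph{block over $E$} is a compact $n$-manifold with corners $B$ whose boundary is the union of a bottom $B_-=E$, a side $\partial E\times[-1,1]$, and a top $B_+$.

\begin{definition}
A block $B$ over $E$ is a \emph{plus block} if
\begin{enumerate}
\item[(i)] $B$ is obtained from $E\times[-1,1]$ by attaching a $2$-handle and a $3$-handle to the interior of the top;
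\item[(ii)] the kernel of $\pi_1E\to\pi_1B$ is $F'$, so that $\pi_1B=Q$;
\item[(iii)] $H_*(B,E;\mZ Q)=0$.
\end{enumerate}
\end{definition}

The chain complex in (iii) is finite, free and acyclic, and hence contractible. Thus $H_*(B,E)$ and $H^*(B,E)$ vanish for all local coefficients on $B$. Seen from the top, the handles have index at least $n-3\ge3$, so $\pi_1B_+\cong\pi_1B$. By Poincar\'e duality the inclusion $B_+\to B$ is a homotopy equivalence.

\begin{lemma}\label{lem:exist}
There is a plus block over $E$.
\end{lemma}

\begin{proof}
Attach a $2$-handle to $E\times[-1,1]$ along a circle that represents a non-trivial element of $F'$. Choose the framing so that the resulting block $C$ is stably parallelizable. By (F1), $\pi_1C=Q$. Let $\widetilde C$ be the universal cover and $\widetilde E$ the preimage of $E$. Since $H_1(\widetilde E)=F'/F''=0$, the map
$$
\pi_2C\cong H_2(\widetilde C)\to H_2(\widetilde C,\widetilde E)\cong\mZ Q
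$$
is onto. Also $\pi_2C_+\cong\pi_2C$, because the dual handle has index $n-2\ge4$. As $\dim C_+\ge5$, an embedded $2$-sphere in $\Int C_+$ maps to a generator of $\mZ Q$. Its normal bundle is stably trivial and has rank at least $3$, so it is trivial. Attach a $3$-handle along this sphere.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two plus blocks $B$ and $C$ over $E$ are diffeomorphic by a diffeomorphism which is the identity on the bottom and on the side.
\end{lemma}

\begin{proof}
Glue the blocks along their bottoms to obtain $D=C\cup_EB$. Then $\pi_1D=Q$, and by excision $H_*(D,B;\mZ Q)=H_*(D,C;\mZ Q)=0$. So the inclusions of $B$, $C$, $B_+$ and $C_+$ into $D$ are homotopy equivalences.

Parametrize the side of $D$ as $\partial E\times[-1,1]$. Remove a thin bicollar $E\times(-\delta,\delta)$ from $D\times\{0\}$. What remains are disjoint copies $C^\circ$ and $B^\circ$ of the two blocks. The rest of the boundary of $D\times[0,1]$ consists of three pieces:
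\begin{enumerate}
\item[(a)] $E\times[-\delta,\delta]\times\{0\}$, which joins the bottoms of $C^\circ$ and $B^\circ$;
\item[(b)] $\partial E\times[-1,1]\times[0,1]$, which joins their sides;
\item[(c)] $(C_+\times[0,1])\cup(D\times\{1\})\cup(B_+\times[0,1])$, which joins their tops.
\end{enumerate}
The piece (a) is a product. After rounding corners so is (b): fill the rectangle $[-1,1]\times[0,1]$ with nested arcs from $(-s,0)$ to $(s,0)$, for $\delta\le s\le1$. The piece (c) is a copy of $D$. It is an $n$-dimensional $h$-cobordism with fundamental group $Q$. By the $s$-cobordism theorem the product structure that (b) induces on its lateral boundary extends over it.

Now $D\times[0,1]$ is an $h$-cobordism from $C^\circ$ to $B^\circ$ with a product structure on its lateral boundary. The $s$-cobordism theorem extends this structure as well. The resulting diffeomorphism $C^\circ\to B^\circ$ is given by (a) on the bottom and by (b) on the side.
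\end{proof}

\subsection{Insertion}
Let $E'\subset\Int E$ be a compact $(n-1)$-dimensional submanifold and let $B'$ be a block over $E'$. Put $P=E\setminus\Int E'$. The \emph{insertion} of $B'$ over $E$ is the block
$$
C=\bigl(E\times[-1,-\tfrac12]\bigr)\ \cup\ \bigl(P\times[-\tfrac12,\tfrac12]\cup B'\bigr)\ \cup\ \bigl((P\cup B'_+)\times[\tfrac12,1]\bigr).
$$
The point $(x,s)$ of the side of $B'$ is identified with $(x,s/2)$. We glue by means of collars, so that the last coordinate $t:C\setminus\Int B'\to[-1,1]$ extends smoothly across $\partial B'$ and has no critical points. We call $t$ the \emph{height}.

\begin{lemma}\label{lem:insert}
Suppose that $\pi_1E'\cong F$, and that the image of its commutator subgroup normally generates $F'\subset\pi_1E$. If $B'$ is a plus block, then so is $C$.
\end{lemma}

\begin{proof}
The block $C$ is obtained from $E\times[-1,1]$ by attaching the handles of $B'$, and $C\simeq E\cup_{E'}B'$. Van Kampen's theorem gives $\pi_1C=F/F'$. By excision $H_*(C,E;\mZ Q)\cong H_*(B',E';\mZ Q)$, with coefficients pulled back along $\pi_1B'\to\pi_1C$, and this group vanishes.
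\end{proof}

\section{A cobordism with one critical point}
Let $n\ge6$. We apply the insertion infinitely often. In terms of flows, each step replaces the flow in a block by one whose invariant set lies in a smaller block.

\subsection{Nested blocks}
A map from a $2$-complex to a manifold of dimension $n-1\ge5$ is homotopic to an embedding. Let $E_1$ be a smooth regular neighborhood of $K$ in $\mR^{n-1}$. Given $E_k\simeq K$, homotope $\Theta:K\to K\simeq\Int E_k$ to an embedding, and let $E_{k+1}\subset\Int E_k$ be a smooth regular neighborhood of its image. We obtain parallelizable manifolds
$$
E_1\supset E_2\supset\cdots
$$
with handles of index at most $2$. Each is homotopy equivalent to $K$, and each inclusion corresponds to $\Theta$.

Let $E_0=\partial(E_1\times[0,1])$, with the corners rounded. This is a closed stably parallelizable manifold that contains $E_1=E_1\times\{0\}$. By general position $\pi_1E_1\to\pi_1E_0$ is an isomorphism.

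For $k\ge1$ choose a plus block $B_k$ over $E_k$. For $k\ge0$ let $C_k$ be the insertion of $B_{k+1}$ over $E_k$. By Lemma~\ref{lem:insert} every $C_k$ is a plus block. Put $W=B_0=C_0$ and $V_\pm=(C_0)_\pm$. For $k\ge1$ identify $C_k$ with $B_k$ by Lemma~\ref{lem:unique}. This yields
$$
W=B_0\supset B_1\supset B_2\supset\cdots,\qquad B_{k+1}\subset\Int B_k.
$$
The identifications are the identity on the bottoms. Therefore the square formed by the inclusions $E_{k+1}\subset E_k\subset B_k$ and $E_{k+1}\subset B_{k+1}\subset B_k$ commutes up to homotopy. Set $Z=\bigcap_kB_k$.

\begin{lemma}\label{lem:null}
For $k\ge1$ the inclusion $B_{k+2}\to B_k$ is null-homotopic.
\end{lemma}

\begin{proof}
For $j\ge1$ the inclusion $K\simeq E_j\to B_j$ is an isomorphism on homology, and it is the abelianization on $\pi_1$. By Proposition~\ref{prop:theta}, the map $B_{j+1}\to B_j$ is zero on $\pi_1$ and on $H_2$. Hence $B_{k+1}\to B_k$ lifts to the universal cover $\widetilde B_k$, and the composition
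$$
g:B_{k+2}\to B_{k+1}\to\widetilde B_k
$$
is zero on $H_2$.

The obstructions to a null-homotopy of $g$ lie in the groups $H^i(B_{k+2};\pi_i\widetilde B_k)$, $i\ge2$, with untwisted coefficients. For $i\ge3$ these groups vanish, because $B_{k+2}$ has the homology of $K$. Since $H_1(K)$ is free, the group for $i=2$ is $\mathrm{Hom}(H_2(B_{k+2}),H_2(\widetilde B_k))$. The obstruction in it is $g_*=0$.
\end{proof}

\begin{lemma}\label{lem:cell2}
The set $Z$ is smoothly cellular.
\end{lemma}

\begin{proof}
The sets $\Int B_k$ form a neighborhood basis of $Z$. We verify the hypothesis of Proposition~\ref{prop:McM} for $U=\Int B_k$ and $U'=\Int B_{k+2}$, with $k\ge1$. The first condition is Lemma~\ref{lem:null}.

A loop in $U'\setminus Z$ misses $B_l$ for some large $l$, and it bounds a singular disc in $U$. The manifold $B_l$ has a handle decomposition with handles of index at most $3$, so it is a regular neighborhood of a $3$-dimensional polyhedron. Since $2+3<n$, the disc can be pushed off this polyhedron, and then off $B_l$, without moving the loop. Thus the loop contracts in $U\setminus Z$.
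\end{proof}

\subsection{Counting critical points}
\begin{theorem}\label{thm:main}
For every $n\ge6$ the $n$-dimensional cobordism $(W;V_-,V_+)$ has the following properties.
\begin{enumerate}
\item[(i)] There is a smooth function on $W$ with exactly one critical point.
\item[(ii)] A function on $W$ whose critical points are isolated and tame has at least two critical points, and this bound is attained.
\end{enumerate}
In particular the critical point in {\rm(i)} is exotic, and every real analytic function on $W$ has at least two critical points.
\end{theorem}

\begin{proof}
The cobordism $W$ is a plus block over $V_-=E_0$. Thus $H_*(W,V_-)=0$, and $\pi_1V_-\to\pi_1W$ is the non-injective map $F\to Q$. By Lemma~\ref{lem:indicable}, Proposition~\ref{prop:obstruction} applies and gives the bound in (ii). The two handles of $W$ give a Morse function with two critical points.

For (i) consider the shells $S_k=B_k\setminus\Int B_{k+1}$, $k\ge0$, which cover $W\setminus Z$.\footnote{For $k=0$ the shell includes $\partial W$.} Let $t_k$ be the height on $S_k\subset C_k$ and put $u_k=2^{-k}t_k$. On $\partial B_{k+1}$ we have $t_{k+1}=2t_k$, and so $u_{k+1}=u_k$. Together with $u|_Z=0$ the functions $u_k$ define a function $u:W\to[-1,1]$. It is continuous, since $|u|\le2^{-k}$ on $B_k$.

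We claim that there is a smooth vector field $X$ on $W\setminus Z$ with
\begin{equation}\label{eq:X}
Xu_k<0\quad\text{on }S_k,\qquad\text{for all }k.
\end{equation}
The condition is open and convex. By a partition of unity it suffices to find a suitable vector at each point. At a point of only one shell this is possible because $du_k\ne0$. The remaining points lie on some $\partial B_{k+1}$. On the side, corners included, take a vector tangent to the side that lowers the side coordinate. The functions $u_k$ and $u_{k+1}$ agree on the side, and both decrease along this vector. Elsewhere on the top or bottom, the face is a regular level of both functions, and they increase in the same direction across it. A transverse vector pointing downwards will do. This proves the claim.

Near any point of $W\setminus Z$ the function $u$ coincides pointwise with one of at most two smooth functions $u_k$, $u_{k+1}$. By \eqref{eq:X}, $u$ is strictly decreasing along the trajectories of $X$. On $\{|u|>\frac12\}$ we have $u=u_0$. In view of Lemma~\ref{lem:cell2}, Proposition~\ref{prop:collapse} gives a function on $W$ with at most one critical point. By Proposition~\ref{prop:obstruction} it has exactly one, and this point is not tame.
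\end{proof}

\begin{remark}
For the gradient flow of the function in (i), the cobordism $W$ is an isolating block of the critical point $p$. By \eqref{eq:HI}, $\HI_*(p)\cong H_*(W,V_-)=0$. The proof of Proposition~\ref{prop:obstruction} also shows that $W$ is not obtained from a collar of $V_-$ by attaching a single ball along a compact submanifold of its boundary. So for cobordisms the least number of critical points can be smaller than the least number of balls in a filling.
\end{remark}

\subsection{Analytic functions}
\begin{corollary}\label{cor:open}
The manifold $\Int W$ carries a proper smooth function with exactly one critical point. Every proper real analytic function on it has at least two critical points.
\end{corollary}

\begin{proof}
For the first statement compose the function of Theorem~\ref{thm:main} with a diffeomorphism $(-1,1)\to\mR$.

Let $g$ be proper and analytic with at most one critical point. At each of the two ends $g$ tends to $+\infty$ or $-\infty$. If the signs agree, then the critical point is an extremum and the gradient flow shows that $\Int W$ is contractible, which is false. So we may assume that $g$ tends to $-\infty$ at the end $V_-$, and to $+\infty$ at the other end.

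For large $s$ the slab $W'=g^{-1}([-s,s])$ is a cobordism onto which $\Int W$ deformation retracts. The set $\{g\le-s\}$ is a product neighborhood of the end $V_-$. Any two product neighborhoods of an end contain deformation retracts of each other, so the pair $(W',g^{-1}(-s))$ is homotopy equivalent to $(W,V_-)$. This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $n\ge6$.
\begin{enumerate}
\item[(i)] There is a smooth function $f$ on the closed unit ball $D\subset\mR^n$, whose only critical point is the origin, such that every real analytic function that is sufficiently $C^1$-close to $f$ has at least two critical points in $D$.
\item[(ii)] Every closed real analytic $n$-manifold carries a smooth function with finitely many critical points, such that all sufficiently $C^1$-close real analytic functions have more critical points.
\end{enumerate}
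\end{corollary}

\begin{proof}
Let $f$ be the function of Theorem~\ref{thm:main}(i), and identify $D$ with a coordinate ball in $\Int W$ centered at its critical point. Let $\chi$ be a cut-off function supported in $\Int D$ and equal to $1$ on $\frac12D$. If $g$ is sufficiently $C^1$-close to $f$ on $D$, then $f+\chi(g-f)$ is a function on $W$. Its critical points lie in the interior of $\frac12D$, where it equals $g$. If $g$ is analytic and has at most one critical point, then this point is tame, and we contradict Theorem~\ref{thm:main}(ii). This proves (i).

For (ii), embed $D$ in an analytic chart of the manifold, and extend $f|_D$ to a smooth function whose other critical points are non-degenerate. A $C^1$-close function has a critical point near each of these, by the invariance of the Brouwer degree. If it is analytic, then by (i) it has at least two more in $D$.
\end{proof}

\begin{thebibliography}{99}

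\bibitem{BHS} H.~Bass, A.~Heller and R.~G. Swan, The Whitehead group of a polynomial extension, \emph{Publ. Math. IH\'ES} 22 (1964), 61--79.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} 42 (1996), 215--256.

\bibitem{Chang} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{Cornea} O.~Cornea, Cone-decompositions and degenerate critical points, \emph{Proc. London Math. Soc.} 77 (1998), 437--461.

\bibitem{DT86} R.~J. Daverman and F.~C. Tinsley, Laminations, finitely generated perfect groups, and acyclic maps, \emph{Michigan Math. J.} 33 (1986), 343--351.

\bibitem{DT94} R.~J. Daverman and F.~C. Tinsley, A controlled plus construction for crumpled laminations, \emph{Trans. Amer. Math. Soc.} 342 (1994), 807--826.

\bibitem{DV} R.~J. Daverman and G.~A. Venema, \emph{Embeddings in Manifolds}, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.

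\bibitem{FA} R.~H. Fox and E.~Artin, Some wild cells and spheres in three-dimensional space, \emph{Ann. of Math.} 49 (1948), 979--990.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-Manifolds}, Princeton Univ. Press, 1990.

\bibitem{GS} \'E.~Ghys and V.~Sergiescu, Sur un groupe remarquable de diff\'eomorphismes du cercle, \emph{Comment. Math. Helv.} 62 (1987), 185--239.

\bibitem{GT} C.~R. Guilbault and F.~C. Tinsley, Spherical alterations of handles: embedding the manifold plus construction, \emph{Algebr. Geom. Topol.} 13 (2013), 35--60.

\bibitem{HS} J.~Howie and H.~Short, The band-sum problem, \emph{J. London Math. Soc.} 31 (1985), 571--576.

\bibitem{King} H.~C. King, Topological type of isolated critical points, \emph{Ann. of Math.} 107 (1978), 385--397.

\bibitem{Loj} S.~\L{}ojasiewicz, Triangulation of semi-analytic sets, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.

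\bibitem{McMillan} D.~R. McMillan, Jr., A criterion for cellularity in a manifold, \emph{Ann. of Math.} 79 (1964), 327--337.

\bibitem{Palais} R.~S. Palais, Extending diffeomorphisms, \emph{Proc. Amer. Math. Soc.} 11 (1960), 274--277.

\bibitem{RS} J.~W. Robbin and D.~A. Salamon, Lyapunov maps, simplicial complexes and the Stone functor, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 153--183.

\bibitem{RV} T.~O. Rot and R.~C.~A.~M. Vandervorst, Morse-Conley-Floer homology, arXiv:1305.4074.

\bibitem{SaTr} R.~Sadykov and S.~Trunov, The minimal number of critical points of a smooth function on a closed manifold and the ball category, arXiv:2208.09939.

\bibitem{Scott} G.~P. Scott, Compact submanifolds of 3-manifolds, \emph{J. London Math. Soc.} 7 (1973), 246--250.

\bibitem{ST} H.~Seifert and W.~Threlfall, \emph{Variationsrechnung im Grossen}, Teubner, 1938.

\bibitem{Singhof} W.~Singhof, Minimal coverings of manifolds with balls, \emph{Manuscripta Math.} 29 (1979), 385--415.

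\bibitem{Stallings} J.~Stallings, The piecewise-linear structure of Euclidean space, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 481--488.

\bibitem{Takens67} F.~Takens, Isolated critical points of $C^\infty$ and $C^\omega$ functions, \emph{Indag. Math.} 29 (1967), 238--243.

\bibitem{Takens68} F.~Takens, The minimal number of critical points of a function on a compact manifold and the Lusternik-Schnirelman category, \emph{Invent. Math.} 6 (1968), 197--244.

\bibitem{WY} F.~W. Wilson, Jr. and J.~A. Yorke, Lyapunov functions and isolating blocks, \emph{J. Differential Equations} 13 (1973), 106--123.

\end{thebibliography}

\end{document}
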